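\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mfk}[1]{\mathfrak{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Free}{Free}
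\DeclareMathOperator{\ord}{ord}
\newcommand{\BB}{\operatorname{Bar}^2}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\gr}{\text{-}\mathrm{gr}}
\newcommand{\ot}{\otimes}
\newcommand{\EE}{\mathbb{E}_2}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\dG}{\check{G}}
\newcommand{\dB}{\check{B}}
\newcommand{\dT}{\check{T}}
\newcommand{\dL}{\check{\Lambda}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathscr{O}}

\title[The half-quantum flag variety and formality]{The half-quantum flag variety, derived loops, and the strong formality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

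\begin{abstract}
Let $G$ be an almost-simple group and $q$ a root of unity. For $q$ of large odd order, Negron and Pevtsova identified the sheaf of self-extensions of the unit on the half-quantum flag variety with functions on the Springer resolution. They conjectured that this identification lifts to a monoidal embedding of derived categories. We find the exact range of parameters, of odd or even order, in which the identification holds. In that range we calculate the monoidal category generated by the unit over the flag variety: it is the convolution category of the derived loop space of the flag variety. We then decide both parts of the conjecture. The proposed embedding for the Springer resolution never exists. The proposed embedding of sheaves on the nilpotent cone into small quantum group representations exists if and only if $G$ has type $A_1$. The obstructions are the Atiyah class of the flag variety and the Weyl curvature of the dual group.
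\end{abstract}

\maketitle

\section{Introduction}

Fix an almost-simple algebraic group $G$ in characteristic zero and a root of unity $q$, subject to the mild restrictions listed in Section \ref{sect:notation}. Quantum Frobenius associates to these a dual group $\dG$. We write $X=\dG/\dB$ for its flag variety, $\mcl{N}$ for its nilpotent cone, and $p:\tN=T^\ast X\to X$ for the projection from the Springer resolution.

In \cite{NP} Negron and Pevtsova study sheaves on the \emph{half-quantum flag variety} $X_q$, that is, $B_q$-equivariant sheaves on $\dG$. These form a monoidal category which is linear over $X$. Its derived category contains that of the small quantum group $u(G_q)$ as a full monoidal subcategory. The link with the Springer resolution is the algebra
\[
\msc{A}=\msc{RH}om_{X_q}(\one,\one)\ \in\ \QCoh_{\dg}(X).
\]
For $q$ of odd order larger than the Coxeter number $h$, and in type $A_1$, they obtain
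\begin{equation}\label{eq:NP}
H^\ast(\msc{A})\cong p_\ast\O_{\tN}
\end{equation}
\cite[Theorem 13.2]{NP}. They expect the same at large even orders \cite[Remark 13.4]{NP}. Their \emph{strong formality conjecture} \cite[Conjecture 14.1]{NP} predicts the existence of
\begin{itemize}
\item[(F1)] a fully faithful, central, $\QCoh_{\dg}(X)$-linear monoidal functor from $\QCoh_{\dg}(\tN)$ to $\IndCoh_{\dg}(X_q)$, and
\item[(F2)] a fully faithful monoidal functor from $\QCoh_{\dg}(\mcl{N})$ to $\Rep_{\dg}(u(G_q))$.
\end{itemize}
Here $\tN$ and $\mcl{N}$ are dg schemes, with linear functions in degree $2$. Both predictions concern the $\EE$-algebra structure on the endomorphisms of the unit. In this paper we calculate that structure and decide both of them.

\subsection{The unit and the loop space}

Let $\mcl{L}X=X\times_{X\times X}X$ be the derived loop space. It is a group over $X$, so sheaves on it have a convolution product. The endomorphisms of the convolution unit form an $\EE$-algebra $\msc{H}_X$ in $\QCoh_{\dg}(X)$.

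We call $q$ \emph{regular} if $\rho-w\rho$ lies outside the character lattice of $\dG$ for every $w\neq1$ in the Weyl group. All parameters of large order are regular. For $G$ simply-connected and simply-laced the condition reads $\ord(q^2)\geq h$.

\begin{theoremA}[\ref{thm:main}]
The following are equivalent.
\begin{enumerate}
\item[(a)] The parameter $q$ is regular.
\item[(b)] $\msc{A}\simeq\msc{H}_X$ as $\EE$-algebras in $\QCoh_{\dg}(X)$.
\item[(c)] $H^\ast(\msc{A})\cong p_\ast\O_{\tN}$ as sheaves of graded algebras.
\item[(d)] $\Ext^\ast_{u(G_q)}(k,k)\cong\O(\mcl{N})$ as graded algebras.
\end{enumerate}
\end{theoremA}

This gives the exact range of \eqref{eq:NP}, and part (b) lifts \eqref{eq:NP} to the level of monoidal categories.

\begin{theoremA}[\ref{thm:embed}]
For regular $q$ there is a fully faithful, $\QCoh_{\dg}(X)$-linear monoidal functor
\[
\eta^\ast:\big(\IndCoh_{\dg}(\mcl{L}X),\ \mathrm{convolution}\big)\to\IndCoh_{\dg}(X_q)
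\]
onto the localizing submodule category generated by the unit. As a module category over $\QCoh_{\dg}(X)$, its source is equivalent to $\QCoh_{\dg}(\tN)$.
\end{theoremA}

\subsection{The formality conjecture}

So the category predicted in (F1) is present. Its monoidal structure, however, is never the predicted one.

\begin{theoremA}[\ref{thm:F1}]
Assertion {\rm(F1)} fails for every $G$ and $q$, even if centrality is not required.
\end{theoremA}

This does not settle (F2), which involves only the global sections of $\msc{A}$. There the answer depends on the group.

\begin{theoremA}[\ref{thm:F2}]
Assertion {\rm(F2)} holds if and only if $G$ is of type $A_1$.
\end{theoremA}

The first obstruction arises because $\msc{H}_X$ remembers the formal neighborhood of the diagonal in $X\times X$, and so the Atiyah class of $X$. The second arises because $\RG(X,\msc{H}_X)$ remembers the conformal class of the Killing metric near the identity of $\dG$. This class is flat only in rank one.

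We make no claim that $\eta^\ast$ is central, and we do not treat the non-monoidal conjecture on the principal block \cite[Conjecture 14.2]{NP}.

\subsection{Methods and earlier work}

At odd orders $>h$ the cohomology calculations behind (c) and (d) are due to Ginzburg and Kumar \cite{GK}, and smaller odd orders are studied in \cite{BNPP}. Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG} proved, in the range of \cite{GK}, that cochains on the small quantum Borel are equivariantly formal as an \emph{associative} algebra. We take several ingredients from their proof. These are the De Concini--Kac algebra viewed as a deformation, the adjoint action of the divided power algebra on it and the link with the flag variety (see also \cite{DKP}), and the use of a Steinberg module. The same deformation underlies the hypersurface support of \cite{NP3}. The reduction of (F1) to an equivariant $\EE$-formality is proposed in \cite{NP2}.

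Our main new step is to make this deformation equivariant as a deformation of \emph{module categories}, in Section \ref{sect:deform}. A determinant removes the degree three obstruction which appears. The second new ingredient is the conformal invariant of Section \ref{sect:cone}.

We pass from deformations to $\EE$-algebras by Lurie's Koszul duality \cite{DAGX,HA}. The relation between the Atiyah class and the neighborhood of the diagonal is Kapranov's \cite{Kap}, and curvature corrections to tensor products are familiar in Rozansky--Witten theory \cite{KRS,RW}. Even $\EE$-cell structures on polynomial rings are known in topology, see \cite[Appendix B]{Wag} and the references there. For $\EE$-formality of polynomial algebras over a field compare \cite{Hor}.

\section{Notation and categorical preliminaries}
\label{sect:notation}

The base field $k$ is algebraically closed of characteristic $0$.
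\begin{itemize}
\item $G$ has character lattice $\Lambda$, Weyl group $W$ and simple roots $\alpha_i$. The half sum of the positive roots is $\rho$, and $(\alpha,\alpha)=2$ for short roots.
\item $l=\ord(q^2)$ and $l_\beta=\ord(q^{(\beta,\beta)})$ for a root $\beta$, with $l_i=l_{\alpha_i}$. We keep the hypotheses of \cite[\S2]{NP}: $q$ satisfies \cite[35.1.2]{Lus}, and $\Lambda$ is strongly admissible if the order is even. We also assume that all $l_\beta>1$.
\item $\dG\supset\dB\supset\dT$ has roots $l_\beta\beta$ and character lattice $\dL=\{\mu\in\Lambda:(\mu,\Lambda)\subset l\mbb{Z}\}$. The form $q^{(-,-)}$ takes values $\pm1$ on $\Lambda\times\dL$ and is trivial on $\dL\times\dL$.
\item Frobenius identifies $\Rep\dB$ with the $B_q$-representations with weights in $\dL$. This subcategory is central, via the signs $q^{(-,-)}$ \cite[Lemma 4.2]{NP}. We write $|v|$ for the weight of $v$.
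\item $\g=\operatorname{Lie}\dG$, and $x_0\in X$ is the base point.
\item Derived categories $D(-)$ are $\infty$-categories. Functors between presentable categories are $k$-linear and preserve colimits. The categories $\IndCoh_{\dg}$ and $\Rep_{\dg}$ are the Ind-completions of the bounded coherent, respectively finite-dimensional, derived categories.
\end{itemize}
We have $p_\ast\O_{\tN}=\Sym(T_X[-2])$. By \cite{Hes,Kos} the bundles $\Sym^jT_X$ have no higher cohomology, and
\begin{equation}\label{eq:kostant}
\RG(X,p_\ast\O_{\tN})=\O(\mcl{N})=\Sym(\g[-2])/(\text{invariants of positive degree}).
\end{equation}

\subsection{Regular parameters}

Let $W_q=\{w\in W:\rho-w\rho\in\dL\}$. This is the stabilizer of $\rho$ modulo $\dL$, so it is a subgroup, and $q$ is regular when it is trivial.

\begin{lemma}\label{lem:regular}
If all $l_\beta>h$, or if $G$ has type $A_1$, then $q$ is regular. If $q$ is regular, then no nonempty sum of distinct positive roots lies in $\dL$.
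\end{lemma}

\begin{proof}
For $\nu\in\dL$ we have $\langle\nu,\beta^\vee\rangle\in l_\beta\mbb{Z}$ at every root. Since $|\langle\rho-w\rho,\alpha_i^\vee\rangle|\leq h$, the first condition is sufficient. In type $A_1$ we have $\rho-s\rho=\alpha$, and $\alpha\notin\dL$ because $q^{(\alpha,\alpha)}\neq1$.

Let $q$ be regular. From $\rho-s_\beta\rho=\langle\rho,\beta^\vee\rangle\beta$ we get $l_\beta\nmid\langle\rho,\beta^\vee\rangle$. Suppose $\nu\in\dL$ is a sum of distinct positive roots. Then $\rho-\nu$ is orthogonal to no root, and it is a weight of the classical simple module of highest weight $\rho$. Its dominant conjugate is strictly dominant and $\leq\rho$, so it equals $\rho$. Thus $\nu=\rho-w\rho$ for some $w$, and regularity gives $\nu=0$.
\end{proof}

\begin{remark}
For simply-connected $G$, the intersection of $\dL$ with the root lattice is spanned by the $l_\beta\beta$. So $W_q$ is a point stabilizer in an affine reflection group, and $q$ is regular if and only if $l_\beta\nmid\langle\rho,\beta^\vee\rangle$ for all $\beta$. Together with the lemma, this shows that every odd order $>h$ is regular except order $9$ in type $G_2$. That case lies outside the hypotheses of \cite{GK}, and by Theorem \ref{thm:main} it must be excluded from \eqref{eq:NP} as well.
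\end{remark}

\subsection{Endomorphisms of the unit}
\label{sect:unit}

Let $\msc{Q}$ be a presentable stable symmetric monoidal category. A $\msc{Q}$-linear monoidal category $\msc{C}$ is an algebra in $\msc{Q}$-module categories, and a $\msc{Q}$-linear monoidal functor is a map of such algebras. The inner endomorphisms $\uEnd_{\msc{C}}(\one)$ form an $\EE$-algebra in $\msc{Q}$. This construction is right adjoint to the fully faithful functor $R\mapsto\Mod_R$ \cite[\S4.8.5]{HA}.

A fully faithful linear monoidal functor induces an equivalence on $\uEnd(\one)$. Suppose that $\msc{Q}$ is generated by compact dualizable objects $V$, and that the unit of $\msc{C}$ is compact. Then the counit
\begin{equation}\label{eq:counit}
\Mod_{\uEnd(\one)}\to\msc{C}
\end{equation}
is fully faithful, as one checks on the compact generators $V\ot\uEnd(\one)$. Its image is the localizing submodule category generated by $\one$.

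Besides $\msc{A}$, we use the $\EE$-algebras
\[
A_B=\RHom_{u(B_q)}(k,k)\ \in\ D(\dB),\qquad A_G=\RHom_{u(G_q)}(k,k)\ \in\ D(k).
\]
The first is $\uEnd(\one)$ for the $D(\dB)$-linear category $D(B_q)$. The monoidal functor $V\mapsto\O_{\dG}\ot_kV$ gives an $\EE$-map from the pullback of $A_B$ along $X\to\mathrm{pt}/\dB$ to $\msc{A}$. It is an equivalence by \cite[\S9]{NP}, as in the proof of \cite[Theorem 13.2]{NP}. The monoidal embedding $D(u(G_q))\to D(X_q)$ of \cite[Theorem 7.1]{NP} gives
\[
A_G\simeq\RG(X,\msc{A}).
\]
These algebras are determined by maps between coherent objects, so they are the same in the Ind-completed categories.

\subsection{Centralizers}

The centralizer of an $\EE$-map $f:D\to R$ is the $\EE$-algebra $\fZ(f)$ for which maps $C\to\fZ(f)$ are maps $C\ot D\to R$ extending $f$ \cite[\S5.3.1]{HA}. The following properties are immediate from this description.
\begin{itemize}
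\item[(Z1)] $\fZ(D\to R)$ is contravariant in $D$, covariant in $R$, and commutes with limits in $R$.
\item[(Z2)] If $R$ is an algebra over a commutative ring $k'$, then $\fZ(D\to R)$ is the centralizer of $k'\ot D\to R$ formed over $k'$.
\item[(Z3)] For $f:D\ot D'\to R$ we have
\[
\fZ\big(D\to\fZ(f|_{D'})\big)\simeq\fZ(f)\simeq\fZ\big(D'\to\fZ(f|_D)\big).
\]
\end{itemize}
The Koszul dual of an augmented algebra $S$ is the augmented algebra $\fD(S)=\fZ(S\to\one)$. Augmented maps $C\to\fD(S)$ correspond to augmented maps $S\to\fD(C)$, since both are augmentations of $C\ot S$ extending the given ones.

\subsection{Deformations of the regular module}

Let $S$ be an augmented commutative algebra in $\msc{Q}$. The $S$-linear endofunctors of $\msc{Q}$ form the category $\Mod_{\one\ot_S\one}$, which is monoidal under composition. An action of $\Mod_C$ on $\msc{Q}$ by such functors is a map $C\ot S\to\one$ extending the augmentation. Hence
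\begin{equation}\label{eq:koszul}
\fD(S)\simeq\uEnd_{\one\ot_S\one}(\one).
\end{equation}
The underlying object is the dual of the double bar construction $\BB(S)$.

By a \emph{deformation of $\msc{C}$ over $S$} we mean a module category $\msc{M}$ over $\Mod_S(\msc{C})$, with an equivalence of $\msc{C}$-modules $\msc{M}\ot_{\Mod_S}\msc{Q}\simeq\msc{C}$. The $S$-linear endofunctors of $\msc{Q}$ act on this special fiber by $\msc{C}$-linear functors. So \eqref{eq:koszul} gives an $\EE$-map
\begin{equation}\label{eq:theta}
\theta_{\msc{M}}:\fD(S)\to\uEnd_{\msc{C}}(\one)
\end{equation}
(cf.\ \cite[\S5.3]{DAGX}). It is natural in $\msc{M}$, and compatible with base change in $S$ and in $\msc{C}$.

Strictly speaking, a left module $\msc{M}$ gives a map to the endomorphism algebra for the reversed tensor product. Reversal of an $\EE$-structure fixes commutative algebras, and therefore fixes their Koszul duals. So we may ignore the difference between $\msc{C}$ and its reverse. For the same reason we may use the coproduct of \cite{Jan} below, which is opposite to that of \cite{NP}.

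\begin{lemma}\label{lem:koszul}
Let $\msc{Q}=D(\dT)$, let $S$ be a graded polynomial ring in finitely many variables, and let $i_\ast:\msc{C}\to\msc{M}$ be pushforward from the special fiber. Then
\[
\uEnd_{\msc{C}}(\one)\ot_{\fD(S)}k\simeq\uEnd_{\msc{M}}(i_\ast\one).
\]
\end{lemma}

\begin{proof}
Let $F=k\ot_Sk$, and write $\star$ for the action of $\Mod_F$ on $\msc{C}$. For an $F$-module $N$ we have a natural map
\[
\uEnd_{\msc{C}}(\one)\ot_{\fD(S)}\uHom_F(N,k)\to\uHom_{\msc{C}}(N\star\one,\one).
\]
It is an equivalence when $N$ is a shift of $k$ in degree and weight. The exterior algebra $F$ is a finite extension of such modules, so we may take $N=F$. Finally $\uHom_F(F,k)=k$ and $F\star\one=i^\ast i_\ast\one$.
\end{proof}

\subsection{Cells}
\label{sect:cells}

For an augmented $\EE$-algebra $D$ over $k$ there is a natural equivalence $\BB(D)\simeq k\oplus Q(D)[2]$, where $Q$ is the derived indecomposables functor \cite{BM,Fra}. As $Q$ is a left adjoint, $\BB$ takes pushouts of augmented algebras to pushouts of complexes. It takes the free algebra $\Free(V)$ to $k\oplus V[2]$, and it preserves tensor products.

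Call $D$ \emph{connected} if it has an auxiliary grading by non-negative integers, with degree zero part $k$. If a map of connected algebras is an equivalence in auxiliary degrees $<j$, then applying $Q$ does not change its cofiber in degree $j$. Induction on $j$ has two consequences. First, $\BB$ detects equivalences of connected algebras. Second, $D=\varinjlim D_j$, where $D_0=k$ and $D_j$ is a pushout of $D_{j-1}$ along $\Free(Q(D)_j[-1])\to k$.

\begin{lemma}\label{lem:cells}
Let $D=\Sym(V[-2])$, with $V$ a finite-dimensional vector space.
\begin{enumerate}
\item If the fiber of an $\EE$-map $R'\to R$ has $H^3=0$, then every $\EE$-map $D\to R$ lifts to $R'$.
\item For an ordinary commutative algebra $k'$, the space $\Map_{\EE}(D,k')$ is connected and simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\BB(D)=\Sym(V)$, so $Q(D)_j=\Sym^j(V)[-2]$. The obstruction to extending a lift from $D_{j-1}$ to $D_j$ is a linear map from $\Sym^jV$ to $H^3$ of the fiber. This gives (1). For (2), $\Map(D_j,k')$ is the fiber of a map from $\Map(D_{j-1},k')$ to a space $K(\pi,3)$. So these mapping spaces form a tower of spaces of type $K(\pi,2)$, with surjective maps on $\pi_2$. The limit is again of that type.
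\end{proof}

\section{Koszul duals of formal discs}
\label{sect:discs}

We attach an $\EE$-algebra to a family of formal discs, and show that the family can be recovered from it. No quantum groups appear in this section.

\subsection{The construction}

Let $\mcl{S}$ be a finite type scheme, or the quotient of one by an affine algebraic group. A \emph{disc} over $\mcl{S}$ is a formal scheme $Y$ over $\mcl{S}$ with a section, such that $\O_Y$ is locally $\O_{\mcl{S}}[[z_1,\dots,z_m]]$ and the ideal $\m$ of the section is $(z_1,\dots,z_m)$. Maps of discs preserve the sections. Let $\mfk{t}_Y=(\m/\m^2)^\ast$, and define
\[
\sD(Y)=\varinjlim_n\fD(\O_Y/\m^n)\ \in\ \QCoh_{\dg}(\mcl{S}).
\]
This $\EE$-algebra is covariant in $Y$.

\begin{proposition}\label{prop:disc}
\begin{enumerate}
\item $\sD$ commutes with flat base change, and there is a natural algebra isomorphism $H^\ast\sD(Y)=\Sym(\mfk{t}_Y[-2])$.
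\item If $\mcl{S}$ is affine then $\sD(Y)\simeq\fD(\O(Y))$. If $Y$ is the completion of a smooth separated $\mcl{S}$-scheme $Y_0$ along a section, then $\sD(Y)$ is the endomorphism algebra of the convolution unit on $\mcl{S}\times_{Y_0}\mcl{S}$.
\item For a vector bundle $V$, with completion $\widehat{V}$ along zero, there is a natural $\EE$-equivalence $\sD(\widehat{V})\simeq\Sym(V[-2])$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $\BB(\O_Y/\m^n)$ is bounded above and consists of vector bundles. Its dual is computed termwise, and so commutes with flat base change. The comparison maps in (2) come from \eqref{eq:koszul}, by restricting linearity. In the second case we use that the convolution category consists of the $Y_0$-linear endofunctors of $\QCoh_{\dg}(\mcl{S})$ \cite{BFN}.

Whether these maps are equivalences is a local question. In coordinates, both targets are obtained by base change from $\fD(k[z])$. The map $\BB(k[z])\to\BB(k[z]/\m^n)$ is an equivalence in polynomial degrees $<n$, and both sides have finite-dimensional cohomology in each cohomological degree. So $\varinjlim\fD(k[z]/\m^n)\simeq\fD(k[z])$, which proves (2).

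Now $k\ot_{k[z]}k$ is the exterior algebra on $(\m/\m^2)[1]$. Its Ext algebra is freely generated by its degree $2$ part, and that part is canonically dual to $\m/\m^2$. This proves (1).

Tensor products of augmentations make $\fD$, and hence $\sD$, lax symmetric monoidal. By (1) the maps $\sD(Y)\ot\sD(Y')\to\sD(Y\times Y')$ are equivalences. Since $\widehat{V}$ is a commutative group, $\sD(\widehat{V})$ is a commutative algebra in $\EE$-algebras. So its $\EE$-structure underlies a commutative one. Scaling on $V$ gives it a grading whose degree one part is $V[-2]$. The resulting map from $\Sym(V[-2])$ is an equivalence by (1).
\end{proof}

In particular
\[
\msc{H}_X\simeq\sD(\widehat{X\times X})\qquad\text{and}\qquad p_\ast\O_{\tN}\simeq\sD(\widehat{T_X}),
\]
where the completion along the diagonal is a disc over the first factor.

\subsection{Recovering the disc}

Write $T_Y$ for the module of vector fields on $Y$ relative to the base.

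\begin{proposition}\label{prop:duality}
Let $Y$ and $Y'$ be discs over $\Spec k'$ which admit global coordinates.
\begin{enumerate}
\item $\sD$ gives a bijection from maps of discs $Y\to Y'$ to homotopy classes of $k'$-linear $\EE$-maps $\sD(Y)\to\sD(Y')$.
\item For $\phi:Y\to Y'$ we have
\[
H^\ast\fZ(\sD(\phi))=\Sym_{\O(Y)}(\phi^\ast T_{Y'}[-2]).
\]
Under this identification, composition with $\phi':Y'\to Y''$ induces $\Sym(d\phi')$. Precomposition and flat base change induce pullback.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the biduality map $b:\O(Y)\to\fD\sD(Y)$ is an equivalence. In coordinates $\sD(Y)=\Sym(V[-2])$. By \eqref{eq:koszul}, $\fD\sD(Y)$ is the derived endomorphism algebra of $k'$ over the exterior algebra $\Sym(V[-1])$. This is the power series ring $\widehat{\Sym}(V^\ast)$ in degree $0$. So $b$ is a map between two discs of the same dimension. By the triangle identity $\fD(b)$ has a section. On $H^2$, this says that the map of discs is surjective on tangent spaces. It is therefore an isomorphism.

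Augmented maps $\sD(Y)\to\fD(\O(Y'))$ now correspond to augmented $\EE$-maps $\O(Y')\to\O(Y)$. Both rings are discrete, so these are the maps of discs. The space of augmented maps is a fiber of
\[
\Map(\sD(Y),\sD(Y'))\to\Map(\sD(Y),k').
\]
The base is connected and simply connected by Lemma \ref{lem:cells}, and (1) follows.

For (2), apply (Z3) to the augmentation of $\sD(Y)\ot\O(Y')$ defined by $\phi$. With biduality this gives a natural equivalence
\[
\fZ(\sD(\phi))\simeq\fZ\big(\phi^\ast:\O(Y')\to\O(Y)\big).
\]
Put $S=\O(Y)/\m^n$. By (Z2), $\fZ(\O(Y')\to S)$ is the Koszul dual over $S$ of $S\ot_{k'}\O(Y')$. The coordinates $z$ of $Y'$ are nilpotent in $S$, so we may replace $\O(Y')$ by $k'[z]$ in \eqref{eq:koszul}. As in Proposition \ref{prop:disc}, the cohomology is then the symmetric algebra on $\operatorname{Der}_{k'}(\O(Y'),S)[-2]$, naturally in both rings. The transition maps in $n$ are surjective, and we pass to the limit by (Z1).
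\end{proof}

\section{The De Concini--Kac algebra and the flag variety}
\label{sect:DK}

We collect the facts we need about the De Concini--Kac algebra. At odd order they can be found in \cite{ABG,DK,DKP,GK}. We derive them in a way which does not depend on the parity.

We follow the conventions of \cite{Jan}, so $\Delta E_i=E_i\ot1+K_i\ot E_i$. Let $\mbb{A}=k[v]_{(v-q)}$, and choose root vectors $E_\beta$, $F_\beta$ from a reduced word. The ordered monomials in their divided powers are bases for Lusztig's forms $U^\pm_{\mbb{A}}$. Let $L_{\mbb{A}}\subset U^+_{\mbb{A}}$ be the span of the ordered monomials in the $E_\beta$ themselves. By \cite[8.29--8.30]{Jan}, these monomials are dual, up to units, to the basis of $U^-_{\mbb{A}}$ under the Drinfeld pairing. Hence $L_{\mbb{A}}$ is a braided Hopf algebra.

Let $L$ be its specialization at $v=q$. It is a left coideal subalgebra in the Hopf algebra obtained by adjoining the $K_i^{\pm1}$. For $y\in L$ we write
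\[
\Delta y=y_1\ot y_2=y'K_{|y''|}\ot y'',
\]
where $y'\ot y''\in L\ot L$ is the braided coproduct. The map $L\to U_q(\mfk{b})$ kills the monomials in which some $E_\beta$ has exponent $\geq l_\beta$. The other monomials map to a basis of the positive part $u^+$ of $u(B_q)$.

Let $Z\subset L$ be the span of the ordered monomials in the $E_\beta^{l_\beta}$, and let $\m\subset Z$ be the span of the nonconstant ones.

\begin{lemma}\label{lem:DK}
The adjoint action makes $L$ a module algebra over the divided power algebra $U_q(\mfk{b})$. Furthermore:
\begin{enumerate}
\item $Z$ is a $U_q(\mfk{b})$-stable braided Hopf subalgebra. As a module algebra it is the Frobenius pullback of the functions on the open cell $\dB^-x_0\subset X$.
\item We have $yz=q^{(|y|,|z|)}zy$ for $y\in L$ and $z\in Z$. The algebra $L$ is free over $Z$, and $L/\m L=u^+$.
\item For $V$ in $\Rep B_q$, the map $L\ot V\to V\ot L$, $y\ot v\mapsto y_1v\ot y_2$, is $U_q(\mfk{b})$-linear.
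\item $\Ext^\ast_L(k,k)$ is finite-dimensional. Its weight zero part is $k$, and its other weights are negatives of sums of distinct positive roots. Its Euler character is $\sum_{w\in W}(-1)^we^{w\rho-\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $U^-_v$ with the Verma module $\Delta_v(0)$ of highest weight $0$. This is a module coalgebra, in which the generator is grouplike. The formulas of \cite[6.12--6.17]{Jan} give
\[
(f,\operatorname{ad}(E_i)y)=(-K_i^{-1}E_i\cdot f,\,y),\qquad(f,xy)=(\Delta f,\,y\ot x)
\]
for $f\in\Delta_v(0)$ and $x,y\in U_v^+$. So the pairing identifies $U^+_v$ with the graded dual of $\Delta_v(0)$, as a module algebra over $U_v(\mfk{b})$. The lattice $U^-_{\mbb{A}}$ is stable under divided powers, so its dual $L_{\mbb{A}}$ is stable too. Thus $L$ is the graded dual of $\Delta_q(0)$.

(1) Frobenius gives a surjection of module coalgebras from $\Delta_q(0)$ onto the Verma module of highest weight $0$ for $\g$. The latter is the coalgebra of distributions on $X$ at $x_0$. Dualizing embeds the functions on the open cell in $L$. The image is the annihilator of the kernel of Frobenius on $U^-_q$. This kernel is a two-sided ideal, so the image is also a subcoalgebra. The kernel contains every $F_\beta$, hence every monomial in which some exponent is not divisible by the corresponding $l_\beta$. These monomials span it, by comparison of characters. So the image is $Z$.

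(2) We have $yz=(y_1\cdot z)y_2$, and $u^+$ acts trivially on $Z$. This gives the commutation rule. The rest follows from the monomial basis.

(3) This is the Yetter--Drinfeld identity for the adjoint action and the coproduct. It holds in any Hopf algebra, so it holds over $\mbb{A}$ and specializes.

(4) The algebra $L$ has a filtration whose associated graded algebra is a skew polynomial ring in the $E_\beta$ \cite[\S1.7]{DK}. So $\Ext_L^\ast(k,k)$ is a subquotient of a skew exterior algebra on generators of weights $-\beta$. Its Euler character is the inverse of the character of the graded dual of $L$, namely $\prod_{\beta>0}(1-e^{-\beta})$. Now use the Weyl denominator formula.
\end{proof}

Put $Z_n=Z/\m^n$. By (1), the algebras $Z_n$ in $\Rep\dB$ define the completion $\widehat{X}_{x_0}$, as a disc over $\mathrm{pt}/\dB$. Its pullback to $X$ is $\widehat{X\times X}$.

\section{An equivariant deformation for the quantum Borel}
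\label{sect:deform}

Let $u^+\gr$ and $L\gr$ denote the categories of $\Lambda$-graded modules. We first realize $D(L\gr)$ as a deformation of $D(u^+\gr)$ over $Z$. This deformation is only $\dT$-equivariant. The aim of the section is the following strengthening, which holds whether or not $q$ is regular.

\begin{proposition}\label{prop:Theta}
There is an $\EE$-map $\Theta:\sD(\widehat{X}_{x_0})\to A_B$ in $D(\dB)$. On cohomology it agrees with the map $\theta_{\msc{M}}:\fD(Z)\to A_B|_{\dT}$ attached to the deformation $\msc{M}=D(L\gr)$.
\end{proposition}

Let $C$ be a commutative algebra in $\Rep\dB$. A \emph{$C$-algebra} in $\Rep B_q$ is an algebra $M$ with an algebra map from $C$ such that $ca=q^{(|c|,|a|)}ac$. The same signs turn left $C$-modules into right $C$-modules. We use the same language for $\Rep\dT$ and $u^+\gr$.

\subsection{A matrix algebra over $Z$}

\begin{definition}
A \emph{moment map} for an algebra $M$ in $\Rep B_q$, or in $u^+\gr$, is an equivariant algebra map $\mu:L\to M$ such that
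\begin{equation}\label{eq:moment}
\mu(y)a=(y_1\cdot a)\mu(y_2)\qquad\text{for all }y\in L,\ a\in M.
\end{equation}
\end{definition}

The right side of \eqref{eq:moment} is $y\cdot a$ plus terms in which elements of smaller height act on $a$. By induction on the height, $\mu$ and the grading determine the action of $u^+$ on $M$. For the same reason, an element of weight zero which commutes with $\mu(L)$ is $u^+$-invariant.

Fix a nonzero finite-dimensional $B_q$-representation $P$ which is projective over $u^+$. A twist of the Steinberg module will do (cf.\ \cite[Proposition 3.3]{NP}). The action map $\mu_0:L\to\End(P)$ is a moment map. As a graded $u^+$-module $P$ is free, say $P=u^+\ot P_0$. Put
\[
\widetilde{P}=L\ot P_0,\qquad\widetilde{M}=\End_Z(\widetilde{P}),
\]
where we take right $Z$-linear maps.

\begin{lemma}\label{lem:standard}
Under the adjoint action $\widetilde{M}$ is a $Z$-algebra in $u^+\gr$. It is free over $Z$, it reduces to $\End(P)$ modulo $\m$, and the action map $\mu:L\to\widetilde{M}$ is a moment map. The functor $\Hom_Z(\widetilde{P},-)$ is an equivalence from $L\gr$ to right $\widetilde{M}$-modules in $u^+\gr$.
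\end{lemma}

\begin{proof}
For $N$ in $L\gr$, the adjoint action on $\Hom_Z(\widetilde{P},N)$ is
\[
y\cdot f=q^{(|y''|,|f|)}\,y'\circ f\circ\underline{S}(y''),
\]
where $\underline{S}$ is the braided antipode. For $z\in Z$ the elements $z'$ and $\underline{S}(z'')$ lie in $Z$. Hence $z\cdot f=z'\underline{S}(z'')f=\epsilon(z)f$, and the action factors through $u^+$. For $N=\widetilde{P}$, the identity \eqref{eq:moment} and the equivariance of $\mu$ hold for any adjoint action. Freeness and the reduction modulo $\m$ follow from Lemma \ref{lem:DK}(2).

On graded $Z$-modules, $\Hom_Z(\widetilde{P},-)$ is a Morita equivalence. Let $N'$ be a right $\widetilde{M}$-module in $u^+\gr$. By \eqref{eq:moment}, the operators $n\mapsto(y_1\cdot n)\mu(y_2)$ commute with $\widetilde{M}$. They define an action of $L$ which extends that of $Z$, and they determine the $u^+$-action by induction on the height. On $\Hom_Z(\widetilde{P},N)$ they are the operators $f\mapsto y\circ f$. So $N'\mapsto N'\ot_{\widetilde{M}}\widetilde{P}$ is an inverse functor.
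\end{proof}

The functor $V\mapsto V\ot P^\ast$ identifies $D(u^+\gr)$ with the right $\End(P)$-modules in it. This follows from Barr--Beck, since $-\ot P^\ast$ is conservative and preserves limits and colimits. The same holds for $D(B_q)$, and for $C$-modules in $D(B_q)$.

Thus the right $\widetilde{M}$-modules form a deformation $\msc{M}\simeq D(L\gr)$ of $D(u^+\gr)$. The object $i_\ast\one=P^\ast$ corresponds to the trivial $L$-module.

\subsection{A contractible space of deformations}

Let $C$ be a commutative algebra in $\Rep\dB$, and put $C_n=C\ot Z_n$. A \emph{lift} over $C_n$ consists of
\begin{itemize}
\item a $C_n$-algebra $M$ in $\Rep B_q$ which is flat over $Z_n$,
\item an isomorphism of $C$-algebras $M/\m M\cong\End(P)\ot C$, and
\item a moment map $\mu:L\to M$ which lifts $\mu_0$ and restricts to the structure map on $Z$.
\end{itemize}
Such an $M$ is a free right $C_n$-module of rank $d=(\dim P)^2$, with a homogeneous basis. For $a\in1+\m M$, let $\mathrm{N}(a)\in1+\m C_n$ be the determinant of left multiplication by $a$ on $M$. This norm is multiplicative, and is preserved by isomorphisms and by base change.

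\begin{lemma}\label{lem:norm}
If $a$ is $B_q$-invariant, then $\mathrm{N}(a)$ is $\dB$-invariant.
\end{lemma}

\begin{proof}
The norm has weight zero. Let $e_i$ be the derivation by which $E_i^{(l_i)}$ acts on $C_n$. Since $u^+$ acts trivially on $C_n$, the operator $\nabla_i=K_i^{-l_i}E_i^{(l_i)}$ on $M$ satisfies
\[
\nabla_i(xc)=\nabla_i(x)c+x\,e_i(c)\qquad(x\in M,\ c\in C_n).
\]
It commutes with left multiplication by $a$. So the matrix $J$ of that multiplication satisfies $e_i(J)=[J,\omega]$, where $\omega$ is the matrix of $\nabla_i$. Therefore $e_i(\det J)=\det J\cdot\operatorname{tr}(J^{-1}[J,\omega])=0$.
\end{proof}

\begin{definition}
The $2$-groupoid $\Def_n(C)$ has the lifts over $C_n$ as objects. Its $1$-morphisms $f:M\to M'$ are the isomorphisms which preserve all of the data. A $2$-morphism $f\Rightarrow f'$ is a $B_q$-invariant element $a\in1+\m M'$ such that
\[
f'=af(-)a^{-1}\qquad\text{and}\qquad\mathrm{N}(a)=1.
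\]
\end{definition}

Vertical composition is multiplication. The horizontal composite of $a:f\Rightarrow f'$ and $b:g\Rightarrow g'$ is $b\,g(a)$. Base change makes $\Def_n(C)$ functorial in $C$ and in $Z_n$.

Let $C^0=\O(\dB/\dT)$. It is a coideal subalgebra of $\O(B_q)$, over which $\O(B_q)$ is faithfully flat by \cite[Proposition 4.1]{NP}. By Takeuchi's theorem \cite[Theorem 1]{Tak}, the fiber at the base point is therefore a monoidal equivalence
\begin{equation}\label{eq:fiber}
\{C^0\text{-modules in }\Rep B_q\}\overset{\sim}\longrightarrow u^+\gr,\qquad N\mapsto\overline{N}.
\end{equation}
This is the $\dT$-equivariant form of \cite[Corollary 4.4]{NP}.

\begin{lemma}\label{lem:contractible}
If $C$ receives an algebra map from $C^0$, then $\Def_n(C)$ is contractible.
\end{lemma}

\begin{proof}
We first check that \eqref{eq:fiber} identifies lifts over $C_n$ with the analogous data over $\overline{C}_n=\overline{C}\ot Z_n$ in $u^+\gr$. Flatness over $Z_n$ says that the maps
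\[
(\m^j/\m^{j+1})\ot M/\m M\to\m^jM/\m^{j+1}M\qquad(j<n)
\]
are isomorphisms, and this is preserved in both directions. The map $\mu$ amounts to a morphism $(L/\m^nL)\ot C\to M$. By Lemma \ref{lem:DK}(3), the differences between the two sides of \eqref{eq:moment} span a $B_q$-stable $C$-submodule of $M$. It vanishes if and only if its image in $\overline{M}$ does. So we may work in $u^+\gr$.

\emph{Existence.} By Lemma \ref{lem:standard}, $\widetilde{M}\ot_Z\overline{C}_n$ is a lift.

\emph{Connectedness.} Let $(M,\mu)$ be any lift. As $\m$ is nilpotent on $M$, homogeneous matrix units in $\End(P)$ lift to homogeneous matrix units $e_{rs}\in M$. By flatness they identify $M$ with the endomorphism algebra of the right $\overline{C}_n$-module $P'=P\ot\overline{C}_n$. Now $\mu$ makes $P'$ an $L$-module, and we have the $L$-linear map
\[
\widetilde{P}\ot_Z\overline{C}_n\to P',\qquad y\ot p_0\ot c\mapsto\mu(y)(p_0\ot c).
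\]
This is a map of free $\overline{C}_n$-modules which is the identity modulo $\m$, so it is an isomorphism. The resulting isomorphism $\widetilde{M}\ot_Z\overline{C}_n\cong M$ respects the moment maps. It is therefore $u^+$-linear, and is a $1$-morphism.

\emph{Automorphisms.} Let $f$ be an automorphism of a lift $M$. The element $a=\sum_rf(e_{r1})e_{1r}$ has weight zero, lies in $1+\m M$, and satisfies $f=a(-)a^{-1}$. Since $f\mu=\mu$, it commutes with $\mu(L)$, and so it is invariant. It is unique up to a factor in the weight zero part of $1+\m\overline{C}_n$, which corresponds under \eqref{eq:fiber} to the group $(1+\m C_n)^{\dB}$.

On this group $\mathrm{N}$ is the $d$-th power map. That map is bijective, because $\m C_n$ is nilpotent and $k$ has characteristic zero. By Lemma \ref{lem:norm}, exactly one choice of $a$ has norm $1$. So there is exactly one $2$-morphism $\mathrm{id}\Rightarrow f$.
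\end{proof}

\begin{remark}
Without the condition on norms, $\Def_n(C)$ would have second homotopy group $(1+\m C_n)^{\dB}$. The descent below would then meet an obstruction in $H^3(\dB,1+\m Z_n)$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:Theta}}

\begin{proof}
Consider the $D(\dB)$-linear monoidal category $\msc{C}_C=\Mod_C(D(B_q))$. The endomorphism algebra of its unit is $\RHom_{u(B_q)}(k,C)=A_B\ot C$.

For a lift $M$ over $C_n$, the right $M$-modules in $\msc{C}_C$ form a deformation of $\msc{C}_C$ over $Z_n$. Indeed, by flatness the special fiber is the category of $\End(P)$-modules in $\msc{C}_C$. A $1$-morphism of lifts gives an equivalence of deformations. A $2$-morphism $a$ gives, by right multiplication, an isomorphism between two such equivalences which is the identity on the special fiber. These assignments are defined on the abelian categories of modules, where they respect composition and base change. So \eqref{eq:theta} gives maps of spaces
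\[
\Def_n(C)\to\Map_{\EE}(\fD(Z_n),A_B\ot C),
\]
natural in $C$ and $n$.

Let $C^\bullet$ be the cosimplicial algebra with terms $(C^0)^{\ot(j+1)}$. It is a resolution of $k$, so $\varprojlim(A_B\ot C^\bullet)=A_B$. Taking limits, we obtain a map
\[
\varprojlim_{n,j}\Def_n(C^j)\to\Map_{\EE}\big(\varinjlim_n\fD(Z_n),A_B\big).
\]
The source is contractible by Lemma \ref{lem:contractible}. We let $\Theta$ be the image of a point.

Under \eqref{eq:fiber}, base change to $C^0$ is restriction to $\dT$. By construction, $\Theta|_{\dT}$ restricts on $\fD(Z_n)$ to the map attached to some object of $\Def_n(C^0)$. Up to homotopy we may take any object, for instance $\widetilde{M}\ot_ZZ_n$. So $\Theta|_{\dT}$ and $\theta_{\msc{M}}$ are homotopic on each $\fD(Z_n)$. Since $\fD(Z)=\varinjlim\fD(Z_n)$, they agree on cohomology.
\end{proof}

\section{Calculating the endomorphisms of the unit}

Pulling $\Theta$ back along $X\to\mathrm{pt}/\dB$ gives a $\dG$-equivariant $\EE$-map
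\[
\Theta_X:\msc{H}_X\to\msc{A}.
\]
We now determine when it is an equivalence.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The parameter $q$ is regular.
\item[(b)] $\msc{A}\simeq\msc{H}_X$ as $\EE$-algebras in $\QCoh_{\dg}(X)$.
\item[(c)] $H^\ast(\msc{A})\cong p_\ast\O_{\tN}$ as sheaves of graded algebras.
\item[(d)] $\Ext^\ast_{u(G_q)}(k,k)\cong\O(\mcl{N})$ as graded algebras.
\end{enumerate}
When they hold, $\Theta$ and $\Theta_X$ are equivalences.
\end{theorem}

\begin{proof}
View $A_B|_{\dT}$ as a $\fD(Z)$-module via $\theta_{\msc{M}}$. Lemmas \ref{lem:koszul} and \ref{lem:standard} give
\begin{equation}\label{eq:generators}
H^\ast(A_B\ot_{\fD(Z)}k)=\bigoplus_{\lambda\in\dL}\Ext^\ast_L(k,k)_\lambda.
\end{equation}
The algebras $\fD(Z)$ and $A_B$ are equal to $k$ in weight zero, and their other weights are negative. By the graded Nakayama lemma, $A_B$ is therefore an iterated extension of free $\fD(Z)$-modules, with one generator for each basis vector of \eqref{eq:generators}. The generator of weight zero is the unit.

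By Lemma \ref{lem:DK}(4) there are finitely many generators. So $H^\ast(A_B)$ is a finite module over $H^\ast\fD(Z)$, and the Euler character of $A_B$ is
\begin{equation}\label{eq:character}
\prod_{\beta>0}(1-e^{-l_\beta\beta})^{-1}\cdot\sum_{w\in W_q}(-1)^we^{w\rho-\rho}.
\end{equation}

(a)$\Rightarrow$(b). By Lemmas \ref{lem:regular} and \ref{lem:DK}(4), the space \eqref{eq:generators} is $k$. So $\theta_{\msc{M}}$ is an equivalence. By Proposition \ref{prop:Theta}, so are $\Theta$ and $\Theta_X$.

The implication (b)$\Rightarrow$(c) is Proposition \ref{prop:disc}(1). The implication (c)$\Rightarrow$(d) follows from \eqref{eq:kostant} and the degenerate spectral sequence for $A_G=\RG(X,\msc{A})$.

(d)$\Rightarrow$(a). Via $\Theta_X$, the sheaf $H^\ast(\msc{A})$ is coherent on $\tN$. Since $\tN$ is proper over $\mcl{N}$, the same spectral sequence shows that the map
\[
H^\ast\RG(\Theta_X):\O(\mcl{N})\to H^\ast(A_G)
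\]
is finite. By (d), source and target have the same Hilbert series, and so the same Krull dimension. As $\O(\mcl{N})$ is a domain, the map is injective, and hence bijective.

The map $\RG(\Theta_X)$ is the derived induction of $\Theta$ from $\dB$ to $\dG$. So $\RHom_{\dB}(V,\Theta)$ is an equivalence for every finite-dimensional $\dG$-representation $V$. We compute Euler characteristics with the Chevalley--Eilenberg complex of the nilradical. Its character cancels the product in \eqref{eq:character}, and we get
\[
\dim V_0=\sum_{w\in W_q}(-1)^w\dim V_{w\rho-\rho}.
\]
By linearity this holds for every $W$-invariant element of $\mbb{Z}[\dL]$. Choose one with coefficient $1$ at all the weights $w\rho-\rho$, for $w\in W_q$. Then $\sum_{w\in W_q}(-1)^w=1$. The sum of a one-dimensional character over the group $W_q$ is $0$ or $|W_q|$. So $W_q$ is trivial.
\end{proof}

\begin{theorem}\label{thm:embed}
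For regular $q$ there is a fully faithful, $\QCoh_{\dg}(X)$-linear monoidal functor $\eta^\ast$ from $\IndCoh_{\dg}(\mcl{L}X)$, with its convolution product, to $\IndCoh_{\dg}(X_q)$. Its image is the localizing submodule category generated by the unit. As a module category over $\QCoh_{\dg}(X)$, its source is equivalent to $\QCoh_{\dg}(\tN)$.
\end{theorem}

\begin{proof}
Coherent complexes on $\mcl{L}X$ are generated by pushforwards from $X$. So the counit \eqref{eq:counit} identifies $\Mod_{\msc{H}_X}$ with the convolution category. We take $\eta^\ast$ to be the composite of $\Mod_{\msc{H}_X}\simeq\Mod_{\msc{A}}$ with the counit for $X_q$.

By the Hochschild--Kostant--Rosenberg theorem, $\O_{\mcl{L}X}\simeq\Sym(\Omega_X[1])$ as augmented $\O_X$-algebras \cite{BN}. The associative algebra underlying $\msc{H}_X$ is the derived endomorphism algebra of $\O_X$ over $\O_{\mcl{L}X}$. It is therefore equivalent to $\Sym(T_X[-2])$, which gives the last claim.
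\end{proof}

\section{Formality and the Springer resolution}

The equivalence $\msc{H}_X\simeq p_\ast\O_{\tN}$ just used is one of associative algebras. We show that there is no such equivalence of $\EE$-algebras over $X$.

\begin{theorem}\label{thm:F1}
For every $G$ and $q$, the $\EE$-algebras $\msc{A}$ and $p_\ast\O_{\tN}$ in $\QCoh_{\dg}(X)$ are inequivalent. Hence there is no fully faithful, $\QCoh_{\dg}(X)$-linear monoidal functor $\QCoh_{\dg}(\tN)\to\IndCoh_{\dg}(X_q)$.
\end{theorem}

\begin{proof}
The second claim follows from the first by Section \ref{sect:unit}. Suppose the two algebras are equivalent. Then condition (c) of Theorem \ref{thm:main} holds, and (b) gives an equivalence
\[
\sD(\widehat{T_X})\simeq\sD(\widehat{X\times X}).
\]
On each small affine open, Proposition \ref{prop:duality}(1) shows that it is induced by a unique isomorphism of discs. By uniqueness these isomorphisms glue. So $\widehat{T_X}\cong\widehat{X\times X}$ as discs over $X$.

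Let $\mcl{I}$ be the ideal of the diagonal. It follows that the sequence
\[
0\to\Sym^2\Omega_X\to\mcl{I}/\mcl{I}^3\to\Omega_X\to0
\]
splits $\O_X$-linearly. Such a splitting is a torsion free connection on $T_X$ (cf.\ \cite{Kap}). It induces a connection on the canonical bundle, which then has degree $0$ on every smooth projective curve in $X$. But the canonical bundle has degree $-2$ on a Schubert curve.
\end{proof}

\begin{remark}
In particular $A_B$ is not $\EE$-formal in $D(\dB)$ at regular $q$. It is $\EE$-formal in $D(\dT)$, since the open cell is $\dT$-equivariantly a vector space. Similarly, $\msc{A}$ is $\EE$-formal on each small affine open of $X$.
\end{remark}

\section{Formality and the nilpotent cone}
\label{sect:cone}

It remains to treat the algebra $A_G$. Here neither equivariance nor linearity over $X$ is imposed.

\begin{theorem}\label{thm:F2}
There is an $\EE$-equivalence $A_G\simeq\O(\mcl{N})$ if and only if $G$ has type $A_1$. Consequently:
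\begin{enumerate}
\item In type $A_1$ there is a fully faithful monoidal functor $\QCoh_{\dg}(\mcl{N})\to\Rep_{\dg}(u(G_q))$ onto the localizing subcategory generated by the unit.
\item In every other type there is no fully faithful monoidal functor $\QCoh_{\dg}(\mcl{N})\to\Rep_{\dg}(u(G_q))$. Nor is there one from $\QCoh_{\dg}(\tN)$ to $\IndCoh_{\dg}(X_q)$, whether or not it is linear over $X$.
\end{enumerate}
\end{theorem}

Statements (1) and (2) follow from the first assertion by Section \ref{sect:unit} and \eqref{eq:kostant}. If $q$ is not regular, then $G$ is not of type $A_1$ by Lemma \ref{lem:regular}, and $H^\ast(A_G)\not\cong\O(\mcl{N})$ by Theorem \ref{thm:main}. So for the rest of the section we assume that $q$ is regular, and we identify $A_G$ with $\RG(X,\msc{H}_X)$.

\subsection{A conformal invariant}

Let $Y$ be a disc over $k$, and let $f:\sD(Y)\to R$ be an $\EE$-map. By Proposition \ref{prop:duality}(2) we have $H^4\fZ(\mathrm{id}_{\sD(Y)})=\Sym^2T_Y$.

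\begin{definition}
We let $\Conf(f)\subset\Sym^2T_Y$ be the kernel of the map
\[
H^4\fZ(\mathrm{id}_{\sD(Y)})\to H^4\fZ(f).
\]
\end{definition}

This subspace depends only on the homotopy class of $f$. It is unchanged when $f$ is followed by an equivalence. For an isomorphism of discs $\phi:Y'\to Y$, the naturality in Proposition \ref{prop:duality}(2) gives
\begin{equation}\label{eq:conf}
\Conf(f\circ\sD(\phi))=\phi^\ast\Conf(f).
\end{equation}

Let $\widehat{G}$ be the completion of $\dG$ at the identity, and $\widehat{\g}$ the completion of $\g$ at zero. The action of $\dG$ on $X$, and its derivative, give maps of discs over $X$,
\[
X\times\widehat{G}\to\widehat{X\times X},\quad(x,g)\mapsto(x,gx),\qquad\qquad
X\times\widehat{\g}\to\widehat{T_X},\quad(x,\xi)\mapsto\xi_x.
\]
Applying $\sD$ and adjunction, we obtain
\[
\psi:\sD(\widehat{G})\to A_G,\qquad\psi_0:\sD(\widehat{\g})=\Sym(\g[-2])\to\O(\mcl{N}).
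\]
On cohomology both are the quotient map of \eqref{eq:kostant}. By Proposition \ref{prop:disc}(3), $\psi_0$ is that quotient map of commutative algebras.

\begin{proposition}\label{prop:conf}
The subspace $\Conf(\psi)$ is the $\O(\widehat{G})$-span of the inverse of the bi-invariant Killing metric. The subspace $\Conf(\psi_0)$ is the $\O(\widehat{\g})$-span of the inverse of the constant Killing metric.
\end{proposition}

\begin{proof}
Let $U\subset X$ be a small affine open, and let $\psi_U:\sD(\widehat{G})\to\msc{H}_X(U)$ be the restriction of $\psi$. By (Z2) and Proposition \ref{prop:duality}(2), $H^\ast\fZ(\psi_U)$ is the symmetric algebra on the pullback of $T_X[-2]$ along the action map $U\times\widehat{G}\to X$. The map to it from $H^\ast\fZ(\mathrm{id})$ is induced by the derivative of the action in the direction of $\widehat{G}$.

Trivialize $T_{\widehat{G}}$ by left invariant vector fields, and identify $T_{gx}X$ with $T_xX$ by means of $g^{-1}$. The derivative becomes $\xi\mapsto\xi_x$, which does not depend on $g$. So our map is
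\[
\Sym(\g[-2])\,\widehat{\ot}\,\O(\widehat{G})\to\Gamma(U,\Sym(T_X[-2]))\,\widehat{\ot}\,\O(\widehat{G}),
\]
with the identity on the second factor. Here $V\widehat{\ot}\,\O(\widehat{G})$ denotes power series with coefficients in $V$, taken in each degree. This is an exact functor of $V$, and the description is compatible with shrinking $U$.

By (Z1), $\fZ(\psi)$ is the limit of the $\fZ(\psi_U)$ over a finite \v{C}ech diagram. The spectral sequence of this limit degenerates by \eqref{eq:kostant}. Hence $H^\ast\fZ(\psi)=\O(\mcl{N})\widehat{\ot}\,\O(\widehat{G})$, and the map from $H^\ast\fZ(\mathrm{id})$ is the quotient map on the first factor. In degree $4$ its kernel is generated by the Casimir element in $\Sym^2\g$. The corresponding left invariant tensor is the inverse Killing metric.

The argument for $\psi_0$ is the same, with translations in place of left multiplication.
\end{proof}

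Call an isomorphism of discs between $\widehat{G}$ and $\widehat{\g}$ \emph{conformal} if it matches the two metrics up to multiplication by an invertible function.

\begin{lemma}\label{lem:weyl}
A conformal isomorphism exists if and only if $G$ has type $A_1$.
\end{lemma}

\begin{proof}
The groups $G$ and $\dG$ have the same rank. In rank one $\widehat{G}=\widehat{SL_2}$, and the two metrics are multiples of $\det(dg)$ and $\det(d\xi)$. The Cayley transform $g=(1+\xi)(1-\xi)^{-1}$ satisfies $dg=2(1-\xi)^{-1}d\xi\,(1-\xi)^{-1}$. So $\det(dg)=4\det(1-\xi)^{-2}\det(d\xi)$, and this transform is conformal.

In higher rank $\dim\g\geq8$. The Weyl tensor is a conformal invariant and vanishes for a flat metric \cite[Chapter 1]{Bes}. These are algebraic identities in the jets of the metric, so they apply to formal metrics over $k$. The Killing metric $\kappa$ on $\dG$ has curvature form $\frac14\kappa([x,y],[x,y])$. Its Ricci tensor is invariant, hence proportional to $\kappa$. If the Weyl tensor vanished, there would thus be a constant $c$ with
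\[
\kappa([x,y],[x,y])=c\big(\kappa(x,x)\kappa(y,y)-\kappa(x,y)^2\big)\qquad\text{for all }x,y\in\g.
\]
An orthonormal pair in a Cartan subalgebra gives $c=0$. A pair of opposite root vectors then gives a contradiction.
\end{proof}

\subsection{Non-formality in higher rank}

\begin{proof}[Proof of Theorem \ref{thm:F2}, necessity]
Let $\sigma:A_G\to\O(\mcl{N})$ be an $\EE$-equivalence. The fiber of $\psi_0$ is the ideal of $\mcl{N}$, which lies in even degrees. By Lemma \ref{lem:cells}(1), $\sigma\psi$ lifts through $\psi_0$. By Proposition \ref{prop:duality}(1) we then have
\[
\sigma\psi\simeq\psi_0\circ\sD(\phi)
\]
for a map of discs $\phi:\widehat{G}\to\widehat{\g}$. The maps $\sigma$, $\psi$ and $\psi_0$ are bijective on $H^2$, so $\phi$ is an isomorphism. Now \eqref{eq:conf} gives $\Conf(\psi)=\phi^\ast\Conf(\psi_0)$. Thus $\phi$ is conformal by Proposition \ref{prop:conf}, and $G$ has type $A_1$ by Lemma \ref{lem:weyl}.
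\end{proof}

\subsection{Formality in rank one}

Let $G$ be of type $A_1$. Put $D=\Sym(\g[-2])$, so that $\O(\mcl{N})=D/(c)$ for the Casimir element $c$. Let $t$ have degree $4$, and let $F$ be the free $\EE$-algebra on $t$. Consider the two $D$-algebra maps $k[t]\ot D\to D$ given by $t\mapsto c$ and $t\mapsto0$. They restrict to $\EE$-maps
\[
m_c,\ m_0:F\ot D\to D.
\]

\begin{lemma}\label{lem:pushout}
The pushout $\Pi$ of $m_c$ and $m_0$, in $\EE$-algebras, is equivalent to $\O(\mcl{N})$.
\end{lemma}

\begin{proof}
We have a natural map $\Pi\to D\ot_{k[t]\ot D}D\simeq\O(\mcl{N})$. Both algebras are connected, with $\g$ in auxiliary degree $1$ and $t$ in auxiliary degree $2$. By Section \ref{sect:cells} it suffices to check that this map becomes an equivalence under $\BB$.

Put $S=\BB(D)=\Sym(\g)$. We have $\BB(k[t])=k[s]$ with $s$ of degree $2$, and $\BB(F)=k\oplus ks$. On commutative algebras $\BB$ is the double suspension, so it preserves relative tensor products. Since $S$ lies in degree $0$, both $S$-algebra maps $k[s]\ot S\to S$ are homotopic to the one with $s\mapsto0$. So the map in question is the tensor product of $S$ with
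\[
k\sqcup_{k\oplus ks}k\to k\ot_{k[s]}k,
\]
where the source is a pushout of complexes. This is an equivalence, as the Koszul resolution identifies both sides with $k\oplus ks[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F2}, sufficiency]
Choose a conformal isomorphism $\phi:\widehat{\g}\to\widehat{G}$, and put $f=\psi\circ\sD(\phi):D\to A_G$. By \eqref{eq:conf} and Proposition \ref{prop:conf} we have $\Conf(f)=\Conf(\psi_0)$.

For any $\EE$-map $g:D\to R$, the homotopy classes of extensions of $g$ to $F\ot D$ form the set $H^4\fZ(g)$. So $m_c$ and $m_0$ define classes in $H^4\fZ(\mathrm{id}_D)$. We have $\psi_0m_c=\psi_0m_0$, since $\psi_0(c)=0$. Hence the difference of these two classes lies in $\Conf(\psi_0)$. It therefore lies in $\Conf(f)$, which says that $fm_c\simeq fm_0$.

By Lemma \ref{lem:pushout}, $f$ now factors through an $\EE$-map $\O(\mcl{N})\simeq\Pi\to A_G$. This map is surjective on cohomology, because $f$ is. Source and target have the same Hilbert series, so it is an equivalence.
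\end{proof}

\end{document}
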